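\documentclass[11pt]{article}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FR}{{\cal F}}
\newcommand{\UR}{{\cal U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Existence of an Optimal Control for Stochastic Systems with Nonlinear Cost Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent\textbf{Abstract} Buckdahn, Labed, Rainer and Tamer proved that, under a convexity assumption, a controlled diffusion whose cost is given by a backward stochastic differential equation has an optimal control on a suitable reference stochastic system. They obtain it as a limit of optimal feedback controls for smooth, uniformly elliptic problems. We prove their theorem without regularization and without feedback controls. Since the value function is Lipschitz, the driver can be penalized for large gradients with no change in the value. One application of It\^o's formula then shows that, along any minimizing sequence, the process $Z$ is asymptotically bounded, and the classical compactness argument applies to the minimizing sequence itself.

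\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion for a filtration which may be larger than its own, and let $u$ be a control process with values in a compact metric space $U$. We study the forward-backward system
\begin{equation}
\label{sys}
\left\{\begin{array}{l}
dX_s=b(X_s,u_s)ds+\sigma(X_s,u_s)dW_s,\\
dY_s=-f(X_s,Y_s,Z_s,u_s)ds+Z_sdW_s+dM_s,\quad s\in[t,T],\\
X_t=x,\quad Y_T=\Phi(X_T),\quad M_t=0,
\end{array}\right.
\end{equation}
in which $M$ is a martingale orthogonal to $W$. The cost of $u$ is $J(t,x,u)=Y_t$, and the question is whether the value
\begin{equation}
\label{value}
V(t,x)=\essinf_u J(t,x,u)
\end{equation}
is attained. Costs defined by a backward stochastic differential equation (BSDE) go back to Duffie and Epstein \cite{de} and to Peng \cite{peng92}, who linked them with Hamilton-Jacobi-Bellman (HJB) equations.

When $f$ is free of $(y,z)$, optimal controls exist under a convexity condition, by the compactness method of Kushner \cite{ku}, El Karoui, Nguyen and Jeanblanc-Piqu\'e \cite{enj}, and Haussmann and Lepeltier \cite{hl}. Compactness arguments also cover drivers which depend on $y$ but not on $z$; see Bahlali, Gherbal and Mezerdi \cite{bgm} and Baghery, Khelfallah, Mezerdi and Turpin \cite{bkmt}. The dependence on $z$ is the real difficulty, because the usual estimates bound $Z$ only in $L^2$.

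The general case was settled by Buckdahn, Labed, Rainer and Tamer \cite{blrt}. They regard $(X,Y)$ as a forward process controlled by $(Z,u)$, which requires nearly optimal systems with $Z$ of the form $\sigma^*w$ and $w$ bounded. To construct such systems they mollify the coefficients, add a small noise, and use Krylov's $C^{1,2}$ regularity theorem for fully nonlinear parabolic equations. They then select an optimal feedback, solve the resulting equation with measurable coefficients by another theorem of Krylov, and prove uniform estimates and convergence for the approximate value functions. Bahlali, Kebiri, Mezerdi and Mtiraoui \cite{bkmm} follow the same route for coupled systems with an uncontrolled, nondegenerate diffusion coefficient. We know of no other proof of the theorem of \cite{blrt}.

Our purpose is to show that this construction can be omitted, since every nearly optimal control almost has the required property. If $L$ is a Lipschitz constant of $V$ in $x$, we prove that, for every control $u$ on the Wiener space,
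\begin{equation}
\label{key}
E\int_t^T\min_{|w|\le L}|Z_s-\sigma^*(X_s,u_s)w|^2ds\le c\,\big(E[J(t,x,u)]-V(t,x)\big)^{1/2}.
\end{equation}
The reason is that the HJB equation evaluates $f$ only at points $z=\sigma^*w$ with $|w|\le L$. We may therefore lower $f$ at all other points without lowering $V$. A control whose $Z$ stayed far from these points would profit from this change, so it cannot be nearly optimal. The only fact about partial differential equations that we need is the characterization of $V$ as the unique viscosity solution of the HJB equation, which is also the starting point of \cite{blrt}.

The convexity assumption and the forward reading of (\ref{sys}) are taken from \cite{blrt}, and our passage to the limit is a version of the argument of \cite{ku,enj,hl}. Penalizing a driver according to the distance of $Z$ from a convex set is familiar from constrained BSDEs; see Cvitani\'c, Karatzas and Soner \cite{cks}. Two other devices are standard: altering a Hamiltonian outside the range of the gradient of a Lipschitz solution, and applying It\^o's formula to a concave power of a positive process. What appears to be new is the estimate (\ref{key}) and its use for existence.

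Section 2 contains the assumptions, the known results that we quote, and the main theorem. In Section 3 we introduce the penalized problem and prove (\ref{key}). In Section 4 we pass to the limit, prove the main theorem and comment on the convexity assumption.

\section{Notations, preliminaries and main theorem}

Fix $T>0$. A reference stochastic system $\nu=(\Omega,\FR,P,\F,W)$ consists of a complete probability space, a filtration satisfying the usual conditions, and a $d$-dimensional $\F$-Brownian motion. We write $\UR_\nu(t)$ for the set of $U$-valued progressively measurable processes on $[t,T]$, and $\nu^0$ for the Wiener space with its augmented Brownian filtration. In a solution $(X,Y,Z,M)$ of (\ref{sys}), $X$ and $Y$ are adapted with square integrable suprema, $Z$ is predictable with $E\int_t^T|Z_s|^2ds<\infty$, and $M$ is a real square integrable martingale with $\langle M,W\rangle=0$.

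As in \cite{blrt}, the coefficients satisfy the following standing assumptions.
\begin{enumerate}
\item The functions $b:\R^d\times U\to\R^d$ and $\sigma:\R^d\times U\to\R^{d\times d}$ are bounded, continuous in $v\in U$, and Lipschitz in $x$ uniformly in $v$.
\item The functions $f:\R^d\times\R\times\R^d\times U\to\R$ and $\Phi:\R^d\to\R$ are bounded, $\Phi$ is Lipschitz, and $f$ is continuous in $v$ and Lipschitz in $(x,y,z)$ uniformly in $v$.
\end{enumerate}
In particular all the coefficients are jointly continuous. We fix constants $M_\sigma$ and $C$ with $|\sigma|\le M_\sigma$ and $|f(x,y,z,v)-f(x,y',z',v)|\le C(|y-y'|+|z-z'|)$.

We quote four classical results. The first two hold for any coefficients satisfying 1.\ and 2.

\medskip
\noindent(R1) {\it Well-posedness and comparison} \cite{epq,bi}. For every $\nu$ and $u\in\UR_\nu(t)$, system (\ref{sys}) has a unique solution. On $\nu^0$ we have $M=0$. If two BSDEs on $\nu^0$ with Lipschitz drivers have terminal values $\xi^1\le\xi^2$, and their drivers satisfy $f^1\le f^2$ along one of the two solutions, then $Y^1\le Y^2$.

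\medskip
\noindent(R2) {\it The value function} (\cite{peng92,bl}, and \cite{bi} for general filtrations). There is a bounded continuous function $V$ on $[0,T]\times\R^d$, Lipschitz in $x$ uniformly in $t$, such that $V(t,x)=\essinf_{u\in\UR_\nu(t)}J(t,x,u)$ a.s.\ on every $\nu$. It is the unique bounded continuous viscosity solution of
\begin{equation}
\label{hjb}
\frac{\partial V}{\partial t}+\inf_{v\in U}\Big\{\frac12\mbox{tr}\big(\sigma\sigma^*(x,v)D^2V\big)+b(x,v)\cdot DV+f\big(x,V,\sigma^*(x,v)DV,v\big)\Big\}=0
\end{equation}
on $[0,T)\times\R^d$ with $V(T,\cdot)=\Phi$.

\medskip
\noindent(R3) {\it Measurable selection.} A continuous map from a $\sigma$-compact metric space into $\R^m$ has a Borel right inverse on its image. (The compact case is \cite[Theorem 6.9.7]{bo}. The general case follows by exhausting the space with compact sets.)

\medskip
\noindent(R4) {\it Martingale representation} \cite[Theorem II.7.1$'$]{iw}. Let $N$ be a continuous $\R^m$-valued martingale starting from $0$, with $d\langle N\rangle_s=\Sigma_s\Sigma_s^*ds$ for a bounded predictable $\R^{m\times l}$-valued process $\Sigma$. Then an extension of the filtered probability space carries an $l$-dimensional Brownian motion ${\cal W}$ with $dN_s=\Sigma_sd{\cal W}_s$.

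\medskip
From now on $L$ is any constant such that $|V(t,x)-V(t,x')|\le L|x-x'|$ for all $t,x,x'$, and $K=M_\sigma L$. For $\chi=(x,y)\in\R^d\times\R$ and $a=(z,\theta,v)\in\R^d\times\R^d\times U$, put
\[
\beta(\chi,a)=\begin{pmatrix}b(x,v)\\-f(x,y,z,v)\end{pmatrix},\qquad
\Sigma(\chi,a)=\begin{pmatrix}\sigma(x,v)&0\\z^*&\theta^*\end{pmatrix},\qquad
F=(\beta,\Sigma\Sigma^*).
\]
The convexity assumption of \cite{blrt} reads:
\[
(H)\left\{\begin{array}{l}
\mbox{For each $\chi=(x,y)$ there is a compact set $A\subset\R^d\times\R^d\times U$ such that}\\
\mbox{$F(\chi,A)$ is convex, and $(\sigma^*(x,v)w,0,v)\in A$ whenever $v\in U$, $w\in\R^d$}\\
\mbox{and $|\sigma^*(x,v)w|\le K$.}
\end{array}\right.
\]

\begin{theorem}
\label{main}
Assume $(H)$ and let $(t,x)\in[0,T]\times\R^d$. There are a reference stochastic system $\bar\nu$ and a control $\bar u\in\UR_{\bar\nu}(t)$ for which the solution $(\bar X,\bar Y,\bar Z,\bar M)$ of (\ref{sys}) satisfies
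\[
\bar Y_t=V(t,x)=\essinf_{u\in\UR_{\bar\nu}(t)}J(t,x,u).
\]
\end{theorem}

In \cite{blrt} the role of $L$ is played by a common bound for the gradients of smooth functions converging uniformly to $V$. Such a bound is a Lipschitz constant of $V$, so Theorem \ref{main} contains \cite[Theorem 1]{blrt}.

\section{A Penalized Control Problem}

In this section we work on $\nu^0$, and $(H)$ is not needed. Define
\[
\Gamma(x,v)=\{\sigma^*(x,v)w:\ |w|\le L\},\qquad \rho(x,z,v)=\dist\big(z,\Gamma(x,v)\big).
\]
The set $\Gamma(x,v)$ is compact and convex, contains $0$, and lies in the closed ball of radius $K$ about $0$. Moreover,
\begin{equation}
\label{rho}
|\rho(x,z,v)-\rho(x',z',v')|\le|z-z'|+L|\sigma(x,v)-\sigma(x',v')|.
\end{equation}
Hence, for each integer $k\ge1$, the driver
\[
f_k(x,y,z,v)=f(x,y,z,v)-\big(\rho(x,z,v)\wedge k\big)^2
\]
satisfies assumption 2. Let $V_k$ be the value function of the problem in which $f_k$ replaces $f$.

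\begin{proposition}
\label{prop}
1) $V_k=V$ for every $k$.\\
2) There is a constant $c$, depending only on $C$, $T$ and the bounds of $f$ and $\Phi$, such that for all $(t,x)$ and all $u\in\UR_{\nu^0}(t)$ the solution of (\ref{sys}) satisfies
\[
E\int_t^T\rho(X_s,Z_s,u_s)^2ds\le c\,\big(E[J(t,x,u)]-V(t,x)\big)^{1/2}.
\]
\end{proposition}

\noindent{\bf Proof:}
1) Let $\varphi$ be a smooth test function such that $V-\varphi$ has a local extremum at $(s,\xi)$. Since $V(s,\cdot)$ is $L$-Lipschitz, $|D\varphi(s,\xi)|\le L$. Thus $\sigma^*(\xi,v)D\varphi(s,\xi)\in\Gamma(\xi,v)$ for all $v$, and the viscosity inequalities at $(s,\xi)$ are the same for $f_k$ as for $f$. So $V$ is a viscosity solution of (\ref{hjb}) with driver $f_k$, and (R2), applied to $f_k$, gives $V_k=V$.

\medskip
2) Let $(Y^k,Z^k)$ solve the backward equation with driver $f_k$, for the same $X$ and $u$. By 1), $Y^k_t\ge V(t,x)$. We have $f_k\le f$, with equality at $z=0$. Comparing $Y^k$ with $Y$, and both with $\pm(\|\Phi\|_\infty+(T-s)\|f\|_\infty)$, we get
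\[
-c_0\le Y^k\le Y\le c_0,\qquad c_0=\|\Phi\|_\infty+T\|f\|_\infty.
\]
For $\varepsilon\in(0,1]$ set
\[
\Delta=Y-Y^k+\varepsilon,\qquad \zeta=Z-Z^k,\qquad g=\big(\rho(X,Z^k,u)\wedge k\big)^2.
\]
Then $\varepsilon\le\Delta\le c_1:=2c_0+1$, and $d\Delta_s=\alpha_sds+\zeta_sdW_s$ with
\[
\alpha=f(X,Y^k,Z^k,u)-f(X,Y,Z,u)-g\le C\Delta+C|\zeta|-g.
\]
By It\^o's formula and the inequality $\frac{C|\zeta|}{2\Delta^{1/2}}\le C^2\Delta^{1/2}+\frac{|\zeta|^2}{16\Delta^{3/2}}$, the drift of $\Delta^{1/2}$ is
\[
\frac{\alpha}{2\Delta^{1/2}}-\frac{|\zeta|^2}{8\Delta^{3/2}}
\le\lambda\Delta^{1/2}-\frac{g}{2\Delta^{1/2}}-\frac{|\zeta|^2}{16\Delta^{3/2}}
\le\lambda\Delta^{1/2}-\frac{g+|\zeta|^2}{16c_1^{3/2}},
\]
where $\lambda=C/2+C^2$. The stochastic integral is a true martingale because $\Delta\ge\varepsilon$. Taking expectations in the equation for the nonnegative process $e^{-\lambda(s-t)}\Delta_s^{1/2}$ gives
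\[
\frac{e^{-\lambda T}}{16c_1^{3/2}}\,E\int_t^T(g_s+|\zeta_s|^2)ds\le E[\Delta_t^{1/2}]\le\big(E[Y_t]-V(t,x)+\varepsilon\big)^{1/2}.
\]
By (\ref{rho}), $(\rho(X,Z,u)\wedge k)^2\le2(g+|\zeta|^2)$. Letting $\varepsilon\to0$ and then $k\to\infty$, we obtain the claim with $c=32c_1^{3/2}e^{\lambda T}$. $\bullet$

\section{Convergence of Minimizing Sequences}

Proposition \ref{prop} allows us to replace $Z$ by a process with values in $\Gamma(X,u)$, up to a small error. The next theorem passes to the limit in systems of this kind. Its proof is classical. We include it because the set $A$ in $(H)$ may depend on $(x,y)$ in an arbitrary way.

\begin{theorem}
\label{limit}
Assume $(H)$, and fix $t\in[0,T]$ and $(x,y)\in\R^d\times\R$. For each $n$, consider a reference stochastic system $\nu^n$, a control $u^n\in\UR_{\nu^n}(t)$, a continuous adapted process $\chi^n=(X^n,Y^n)$, and a progressively measurable process $\hat Z^n$ with $\hat Z^n_s\in\Gamma(X^n_s,u^n_s)$. Define $R^n$ by
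\[
\chi^n_s=\begin{pmatrix}x\\y\end{pmatrix}
+\int_t^s\begin{pmatrix}b(X^n_r,u^n_r)\\-f(X^n_r,Y^n_r,\hat Z^n_r,u^n_r)\end{pmatrix}dr
+\int_t^s\begin{pmatrix}\sigma(X^n_r,u^n_r)\\(\hat Z^n_r)^*\end{pmatrix}dW^n_r+R^n_s,
\]
and suppose that $\sup_s|R^n_s|+|Y^n_T-\Phi(X^n_T)|\to0$ in probability. Then there are $\bar\nu$ and $\bar u\in\UR_{\bar\nu}(t)$ such that the solution $(\bar X,\bar Y,\bar Z,\bar M)$ of (\ref{sys}) has the following properties:\\
1) a subsequence of $(X^n,Y^n)$ converges in law to $(\bar X,\bar Y)$;\\
2) $\bar Y_t=y$ and $|\bar Z|\le K$.
\end{theorem}

\noindent{\bf Proof:}
For $\chi=(\xi,\eta)\in\R^d\times\R$, let $G(\chi)$ be the convex hull of the compact set $\{F(\chi,z,0,v):v\in U,\ z\in\Gamma(\xi,v)\}$. The sets $G(\chi)$ are compact and uniformly bounded, and their support function
\[
h(\chi,p)=\max_{v\in U,\,|w|\le L}\ p\cdot F(\chi,\sigma^*(\xi,v)w,0,v)
\]
is continuous. By $(H)$, $G(\chi)$ is contained in the convex set $F(\chi,A)$. Hence
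\begin{equation}
\label{incl}
G(\chi)\subset F(\chi,\R^d\times\R^d\times U).
\end{equation}

\smallskip
\noindent{\it Step 1: compactness.} Let $N^n$ be the stochastic integral in the statement, and put
\[
\Lambda^n_s=(B^n_s,Q^n_s)=\int_t^sF(\chi^n_r,\hat Z^n_r,0,u^n_r)dr.
\]
Then $\chi^n=(x,y)+B^n+N^n+R^n$ and $\langle N^n\rangle=Q^n$. The processes $\Lambda^n$ are uniformly Lipschitz, and $E|N^n_{s'}-N^n_s|^4\le\mbox{const}\,|s'-s|^2$. So $(N^n,\Lambda^n)$ is tight in the space of continuous paths. Along a subsequence, $(\chi^n,N^n,\Lambda^n)$ converges in law to a triple $(\bar\chi,N,\Lambda)$, where $\bar\chi=(\bar X,\bar Y)$, $\Lambda=(B,Q)$ is Lipschitz, and
\begin{equation}
\label{lim}
\bar\chi=(x,y)+B+N,\qquad \bar Y_T=\Phi(\bar X_T).
\end{equation}
By the fourth moment bound, the martingale identities for $N^n$ and $N^n(N^n)^*-Q^n$, tested against bounded continuous functions of the past of $(N^n,\Lambda^n)$, pass to the limit. Thus $N$ is a continuous martingale with $\langle N\rangle=Q$, for the filtration generated by $(N,\Lambda)$ and hence for its usual augmentation.

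\smallskip
\noindent{\it Step 2: the characteristics of the limit.} For fixed $p$, the condition
\[
p\cdot(\Lambda_{s'}-\Lambda_s)\le\int_s^{s'}h(\bar\chi_r,p)dr\qquad\mbox{for all }t\le s\le s'\le T
\]
defines a closed set of paths. It holds for $(\chi^n,\Lambda^n)$, so it holds a.s.\ for $(\bar\chi,\Lambda)$, simultaneously for all $p$ with rational coordinates. Let $\dot\Lambda$ be a predictable version of the derivative of $\Lambda$, obtained from left difference quotients. Differentiating the inequality, we see that the predictable set
\[
D=\{p\cdot\dot\Lambda\le h(\bar\chi,p)\mbox{ for all rational }p\}=\{\dot\Lambda\in G(\bar\chi)\}
\]
has full $ds\otimes dP$ measure.

\smallskip
\noindent{\it Step 3: the control.} By (\ref{incl}), on $D$ the pair $(\bar\chi,\dot\Lambda)$ lies in the image of the continuous map $(\chi,a)\mapsto(\chi,F(\chi,a))$. Composing it with the right inverse given by (R3), we obtain a predictable process $\bar a=(\bar Z,\bar\theta,\bar u)$ with
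\[
\dot\Lambda=F(\bar\chi,\bar a)\quad\mbox{on }D.
\]
Off $D$ we put $\bar a=(0,0,v_0)$ for a fixed $v_0\in U$. The last diagonal entry of $\Sigma\Sigma^*$ is $|z|^2+|\theta|^2$, and on $G(\chi)$ this entry is at most $K^2$. Therefore $|\bar Z|^2+|\bar\theta|^2\le K^2$.

We now have $dB_s=\beta(\bar\chi_s,\bar a_s)ds$ and $d\langle N\rangle_s=\Sigma\Sigma^*(\bar\chi_s,\bar a_s)ds$. Extend $N$ and $\Sigma(\bar\chi,\bar a)$ by zero on $[0,t)$. By (R4), an extension of the space carries a $2d$-dimensional Brownian motion ${\cal W}=(\bar W,\bar W')$ with $dN_s=\Sigma(\bar\chi_s,\bar a_s)d{\cal W}_s$. Let $\bar\nu$ be this extension, with its filtration augmented and with the Brownian motion $\bar W$. The process $\bar M_s=\int_t^s\bar\theta_rd\bar W'_r$ is a square integrable martingale orthogonal to $\bar W$. Written in coordinates, (\ref{lim}) says exactly that $(\bar X,\bar Y,\bar Z,\bar M)$ solves (\ref{sys}) on $\bar\nu$ with the control $\bar u$, and that $\bar Y_t=y$. $\bullet$

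\bigskip
\noindent{\bf Proof of Theorem \ref{main}:}
We start on $\nu^0$. Given two controls $u$ and $u'$, the control equal to $u$ on the $\FR_t$-measurable event $\{J(t,x,u)\le J(t,x,u')\}$, and to $u'$ elsewhere, has cost $J(t,x,u)\wedge J(t,x,u')$. The family of costs is thus directed downwards, and there are controls $u^n$ with $J(t,x,u^n)\downarrow V(t,x)$ a.s. The costs are uniformly bounded, so the convergence also holds in $L^1$.

Let $(X^n,Y^n,Z^n)$ be the corresponding solutions of (\ref{sys}), and let $\hat Z^n_s$ be the point of $\Gamma(X^n_s,u^n_s)$ nearest to $Z^n_s$. This point is unique and depends continuously on $(X^n_s,Z^n_s,u^n_s)$, so $\hat Z^n$ is progressively measurable. Proposition \ref{prop} gives
\[
E\int_t^T|Z^n_s-\hat Z^n_s|^2ds\longrightarrow0.
\]
We apply Theorem \ref{limit} with $y=V(t,x)$. Here $Y^n_T=\Phi(X^n_T)$ and the $X$-component of $R^n$ vanishes, so that
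\[
|R^n_s|\le|Y^n_t-V(t,x)|+C\int_t^T|Z^n_r-\hat Z^n_r|dr+\Big|\int_t^s(Z^n_r-\hat Z^n_r)dW_r\Big|.
\]
By Doob's inequality, $\sup_s|R^n_s|\to0$ in probability. We obtain $\bar\nu$ and $\bar u$ with $\bar Y_t=V(t,x)$. By (R2), this number is the essential infimum of the costs on $\bar\nu$. $\bullet$

\begin{remark}\rm
Assumption $(H)$ was used only through the inclusion (\ref{incl}), which may replace it in Theorems \ref{main} and \ref{limit}. An inclusion of this type also appears in \cite{bkmm}. Sufficient conditions for $(H)$ in terms of $b$, $\sigma$ and $f$ are given in \cite[Proposition 4]{blrt}.
\end{remark}

\begin{remark}\rm
Theorem 3 of \cite{blrt} states in addition that the regularized optimal pairs $(X^\delta,Y^\delta)$ constructed there converge in law to an optimal pair along a subsequence. These pairs play no part above, but once they are constructed, their convergence is another case of Theorem \ref{limit}. Indeed, their coefficients and terminal function differ from the original ones by $O(\delta)$, the added noise has integrands of size $O(\delta)$, and $Y^\delta_s=V^\delta(s,X^\delta_s)$ with $|DV^\delta|\le L$ and $V^\delta\to V$. It suffices to take $\hat Z^\delta_s=\sigma^*(X^\delta_s,u^\delta_s)DV^\delta(s,X^\delta_s)$ and $y=V(t,x)$.
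\end{remark}

\begin{thebibliography}{99}

\bibitem{bkmt} F. Baghery, N. Khelfallah, B. Mezerdi, I. Turpin, {\it On optimal control of forward backward stochastic differential equations}, arXiv:1701.08392 (2017).

\bibitem{bgm} K. Bahlali, B. Gherbal, B. Mezerdi, {\it Existence of optimal controls for systems driven by FBSDEs}, Systems Control Lett. 60 (2011), pp.344-349.

\bibitem{bkmm} K. Bahlali, O. Kebiri, B. Mezerdi, A. Mtiraoui, {\it Existence of an optimal control for a coupled FBSDE with a non degenerate diffusion coefficient}, arXiv:1702.00194 (2017).

\bibitem{bo} V.I. Bogachev, {\it Measure Theory}, Vol. II, Springer, Berlin, 2007.

\bibitem{bi} R. Buckdahn, N. Ichihara, {\it Limit theorem for controlled backward SDEs and homogenization of Hamilton-Jacobi-Bellman equations}, Appl. Math. Optim. 51 (2005), pp.1-33.

\bibitem{blrt} R. Buckdahn, B. Labed, C. Rainer, L. Tamer, {\it Existence of an optimal control for stochastic control systems with nonlinear cost functional}, arXiv:0902.2693 (2009).

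\bibitem{bl} R. Buckdahn, J. Li, {\it Stochastic differential games and viscosity solutions of Hamilton-Jacobi-Bellman-Isaacs equations}, SIAM J. Control Optim. 47 (2008), pp.444-475.

\bibitem{cks} J. Cvitani\'c, I. Karatzas, H.M. Soner, {\it Backward stochastic differential equations with constraints on the gains-process}, Ann. Probab. 26 (1998), pp.1522-1551.

\bibitem{de} D. Duffie, L. Epstein, {\it Stochastic differential utility}, Econometrica 60 (1992), pp.353-394.

\bibitem{enj} N. El Karoui, D.H. Nguyen, M. Jeanblanc-Piqu\'e, {\it Compactification methods in the control of degenerate diffusions: existence of an optimal control}, Stochastics 20 (1987), pp.169-219.

\bibitem{epq} N. El Karoui, S. Peng, M.C. Quenez, {\it Backward stochastic differential equations in finance}, Math. Finance 7 (1997), pp.1-71.

\bibitem{hl} U.G. Haussmann, J.P. Lepeltier, {\it On the existence of optimal controls}, SIAM J. Control Optim. 28 (1990), pp.851-902.

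\bibitem{iw} N. Ikeda, S. Watanabe, {\it Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, Amsterdam, 1989.

\bibitem{ku} H.J. Kushner, {\it Existence results for optimal stochastic controls}, J. Optim. Theory Appl. 15 (1975), pp.347-359.

\bibitem{peng92} S. Peng, {\it A generalized dynamic programming principle and Hamilton-Jacobi-Bellman equation}, Stochastics Stochastics Rep. 38 (1992), pp.119-134.

\end{thebibliography}
\end{document}
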